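\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ord}{\mathsf{o}}
\newcommand{\dd}{\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Tame graded elementary quasi-Hopf algebras]{A short proof of the classification of tame graded elementary quasi-Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 18M05, 16G60}
\keywords{quasi-Hopf algebra, tensor category, tame representation type}

\begin{abstract}
We give a short, self-contained proof of the classification, due to Huang, Liu and Ye, of connected tame graded elementary quasi-Hopf algebras. Hopf algebras and genuine quasi-Hopf algebras are treated together, with no appeal to earlier classifications or to equivariantization. We also repair a presentation in the original statement, which leaves out some of the algebras.
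\end{abstract}
\maketitle

\section{Introduction}

Finite tensor categories whose simple objects are invertible are the module categories of elementary quasi-Hopf algebras \cite{EO}. Many such algebras come from a construction of Gelaki \cite{G}, developed by Etingof and Gelaki \cite{EG} and by Angiono \cite{A}: one twists a Hopf algebra and passes to a subalgebra with a smaller group of group-like elements. The result is often genuine, that is, not twist equivalent to a Hopf algebra.

Drozd's division of algebras into finite, tame and wild type \cite{Dr} singles out the cases in which one can hope to describe all modules. The tame graded elementary Hopf algebras were determined by Liu \cite{L} and by Huang and Liu \cite{HL}. Huang, Liu and Ye \cite{HLY} then showed that, up to twist, every connected tame graded elementary quasi-Hopf algebra is one of these Hopf algebras or arises from one by Gelaki's construction. Our purpose is to prove this theorem directly.

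The proof in \cite{HLY} uses the invariance of representation type under equivariantization, an analysis of generators of abelian groups, and the classification in \cite{HL}. That classification in turn rests on \cite{L} and on Ringel's work on local algebras \cite{R}, and examines the candidate algebras one by one. Later papers treat larger classes with stronger tools. Huang, Liu, Yang and Ye \cite{HLYY} classify the algebras of rank two by means of Heckenberger's list of Nichols algebras. Angiono and Galindo \cite{AG} handle all trivializable associators, using Angiono's theorem on generation in degree one. Yu and Liu \cite{YL} and Yu \cite{Y} study tameness under the Chevalley property.

There are two things to do: to extract information from tameness, and to determine the relations in the presence of an associator. Both become easy if the comultiplication of the arrows is put in normal form first. We do this, as in \cite{G,A,HLY}, over a larger group on which the associator is a coboundary, but we lift only the path algebra, so that no representation type has to be transported. The normal form shows that, unless both generators have self-braiding $-1$, the algebra has one specific quotient. A count of parameters on a quiver with ten vertices excludes that quotient. A three-term formula for the coproduct of a skew commutator then gives all the relations, and shows that there are no others. The general tools needed are the K\"unneth formula, the Krull--Schmidt theorem, the dimension of constructible sets and the quantum binomial formula. The individual devices are known, and are credited where they occur; the contribution is the shorter route.

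One point about the statement must be made at the outset. Read literally, the list in \cite{HLY} is incomplete. The presentation printed there forces the weights of the two generators to be independent, and so misses, for example, an eight-dimensional Hopf algebra that does occur in \cite{HL}. We prove the theorem with this unintended restriction removed, and with no additional hypothesis. Remark \ref{compare} gives the counterexample and the translation into the original notation.

Section 2 fixes notation and describes the $3$-cocycles we need. Section 3 contains the count of parameters. The algebras in the classification are constructed in Section 4, and the main result, Theorem \ref{main}, is proved in Section 5.

The field $k$ is algebraically closed of characteristic zero. For a finite group $G$, we write $k^G$ for the algebra of functions on $G$ and $e_s$ ($s\in G$) for its primitive idempotents. If $G$ is abelian, we write it additively; then $k^G$ is the group algebra of the character group $\widehat G$.

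\section{Preliminaries}

\subsection{Quasi-Hopf algebras.}\label{conv}
We follow \cite{D}. Thus the associator satisfies $(\id\otimes\Delta)\Delta(a)\,\Phi=\Phi\,(\Delta\otimes\id)\Delta(a)$, and the twist $A^J$ of $A$ has comultiplication $J\Delta(\cdot)J^{-1}$. The quasi-bialgebra structure determines the antipode $(S,\alpha,\beta)$ up to the changes $(uS(\cdot)u^{-1},u\alpha,\beta u^{-1})$ with $u$ invertible \cite[Proposition 1.1]{D}. As usual we do not distinguish these triples, so quasi-Hopf algebras may be compared as quasi-bialgebras.

An algebra is \emph{elementary} if it is finite dimensional with one-dimensional simple modules, and \emph{connected} if it is not a product of two nonzero algebras. \emph{Graded} means radically graded: $A=\bigoplus_{i\ge0}A[i]$ is generated by the semisimple algebra $A[0]$ and by $A[1]$, the structure maps preserve degrees, and $\Phi,\alpha,\beta$ have degree zero.

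The simple modules $S_s$ of a graded elementary quasi-Hopf algebra form a group $G$ under the tensor product. We have $A[0]=k^G$ and $(\Delta f)(r,s)=f(rs)$, and $\Phi$ is a normalized $3$-cocycle on $G$. A normalized $2$-cochain $J$ is a twist of degree zero, which multiplies $\Phi$ by
\[
\dd J(r,s,t)=J(s,t)\,J(r,st)\,J(rs,t)^{-1}J(r,s)^{-1}.
\]

\subsection{Path algebras.}
Let $E$ be a finite abelian group and $w=(w_1,w_2)\in E^2$. Let $T(E,w)$ be the algebra generated by $k^E$ and by $X_1=X$, $X_2=Y$, subject to
\begin{equation}\label{path}
fX_i=X_i\,f(\,\cdot+w_i)\qquad(f\in k^E).
\end{equation}
Equivalently, $\gamma X_i\gamma^{-1}=\gamma(w_i)X_i$ for $\gamma\in\widehat E$. As a vector space it is $k\langle X,Y\rangle\otimes k^E$. It is the path algebra of the quiver with arrows $X_ie_s\colon s\to s+w_i$, and it is graded by $\Z^2$ as well as by length. An epimorphism $E\to G$, $s\mapsto\bar s$, gives inclusions $k^G\subseteq k^E$ and $T(G,\bar w)\subseteq T(E,w)$.

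\subsection{Cocycles on a product of two cyclic groups.}\label{coc}
Let $G=\Z_{m_1}\times\Z_{m_2}$ and $E=\Z_{m_1^2}\times\Z_{m_2^2}$. Let $L$ be the kernel of the reduction map $E\to G$, and let $\sigma\colon G\to E$ be the section given by least non-negative residues. For a bicharacter $b\colon G\times L\to k^*$, define functions on $E^2$ and on $G^3$ by
\[
J_b(r,s)=b(\bar r,\,s-\sigma\bar s),\qquad
\omega_b(r,s,t)=b\bigl(r,\,\sigma s+\sigma t-\sigma(s+t)\bigr).
\]
The function $J_b$ is multiplicative in $r$, and substitution gives
\begin{equation}\label{J}
\dd J_b=\omega_b,\qquad J_b(r+\mu,s+\nu)=J_b(r,s)\,b(\bar r,\nu)\quad(\mu,\nu\in L).
\end{equation}
In particular, in $T(E,w)^{\otimes2}$ we have
\begin{equation}\label{lambda}
J_b(1\otimes X_i)J_b^{-1}=(1\otimes X_i)\lambda_i,\qquad\text{where }
\lambda_i(r,s)=\frac{J_b(r,s+w_i)}{J_b(r,s)}\ \text{ lies in } k^{G\times G}.
\end{equation}
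The following fact is well known; see \cite{HLY2} for explicit representatives.

\begin{lemma}\label{kunneth}
Every class in $H^3(G,k^*)$ contains some $\omega_b$.
\end{lemma}

\begin{proof}
Identify the roots of unity with $\Q/\Z$, so that $H^3(G,k^*)=H^3(G,\Q/\Z)\cong H^4(G,\Z)$ by the connecting map. The carry cocycle $c_i(s,t)=\lfloor(s_i+t_i)/m_i\rfloor$ is the coboundary of the rational cochain $r_i/m_i$. Let $u_i\in H^2(G,\Z)$ be its class. Since $H^*(\Z_{m_i},\Z)=\Z[u_i]/(m_iu_i)$ lies in even degrees, the K\"unneth formula shows that $u_1^2,u_1u_2,u_2^2$ generate $H^4(G,\Z)$.

Put $m_{ij}=\gcd(m_i,m_j)$. For the bicharacter $b(r,(m_1\nu_1,m_2\nu_2))=r_i\nu_j/m_{ij}$ we get $\omega_b=(r_i/m_{ij})\cup c_j$, whose image in $H^4(G,\Z)$ is $(m_i/m_{ij})u_iu_j$. These four classes generate, because $m_1/m_{12}$ and $m_2/m_{12}$ are coprime. Finally, $b\mapsto\omega_b$ is a homomorphism.
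\end{proof}

\section{Counting parameters}

A finite dimensional algebra $A$ is \emph{tame} if it is not of finite type and, in each dimension, all but finitely many indecomposable modules are isomorphic to fibres $N/N(t-\tau)$, $\tau\in k$, of finitely many $A$-$k[t]$-bimodules $N$ that are free of finite rank over $k[t]$. The next lemma is the classical dimension estimate of Drozd and de la Pe\~na (see \cite{P}), combined with an observation on graded modules going back to Gordon and Green \cite{GG}.

\begin{lemma}\label{count}
Let $B$ be a $\Z^a$-graded algebra that is a quotient of a tame algebra $A$. Let $M$ be a $\Z^a$-graded space of finite dimension $d$, and let $\mathcal V$ be a variety of graded $B$-module structures on $M$. If each graded isomorphism class meets $\mathcal V$ in a set of dimension at most $c$, then $\dim\mathcal V\le c+d$.
\end{lemma}

\begin{proof}
Choose a finite quotient $\Lambda$ of $\Z^a$ into which the support of $M$ maps injectively. We may then regard all gradings as $\Lambda$-gradings without changing the graded isomorphism classes in $\mathcal V$. For the module $M_v$ given by $v\in\mathcal V$, grade $M_v\otimes k\Lambda$ by the second factor, and let a homogeneous $x\in B$ act by $m\otimes\lambda\mapsto xm\otimes(\lambda+\deg x)$. This graded module depends only on the ungraded module $M_v$, and has $\bigoplus_\lambda(M_v)_\lambda\otimes\lambda\cong M_v$ as a direct summand. By the Krull--Schmidt theorem, an ungraded isomorphism class in $\mathcal V$ is therefore a finite union of graded ones. So it has dimension at most $c$.

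An $A$-module of dimension $d$ has at most $d$ indecomposable summands. Hence finitely many algebraic families $(N_\tau)_{\tau\in k^j}$ with $j\le d$ contain all such modules up to isomorphism. For each family, the set $\{(v,\tau): M_v\cong N_\tau\}$ is constructible, and its fibres over $k^j$ have dimension at most $c$. These finitely many sets thus have dimension at most $c+d$, and their projections cover $\mathcal V$.
\end{proof}

The algebra in part (ii) below is a covering of one of the wild local algebras in \cite{R}.

\begin{proposition}\label{wild}
Let $A$ be a tame elementary algebra.
\begin{itemize}
\item[(i)] If exactly $\theta$ arrows start at each vertex of the quiver of $A$, then $\theta\le2$.
\item[(ii)] $A$ has no quotient of the form $B=T(G,w)/(Y^2,\ XY-qYX,\ \text{paths of length }3)$ with $q\in k^*$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $n$ be the number of vertices, and grade $A/\operatorname{rad}^2A$ by length. Place a copy of $k^N$ at every vertex in degree $0$, and another in degree $1$. The arrows may act by arbitrary matrices, and graded isomorphism classes are orbits of a group of dimension $2nN^2$. Lemma \ref{count} gives $\theta nN^2\le2nN^2+2nN$ for all $N$.

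(ii) Read the following diagram in $\Z^2$, with the lower left corner of the square at the origin.
\[
\begin{array}{ccccccccccc}
1&\to&2\\
&&\uparrow\\
&&3&\to&4&\to&3\\
&&&&\uparrow&&\uparrow\\
&&&&3&\to&4&\to&3\\
&&&&&&&&\uparrow\\
&&&&&&&&2&\to&1
\end{array}
\]
At a point $(i,j)$ with label $n$ place the space $k^{nN}$, on which $k^G$ acts by evaluation at $iw_1+jw_2$. Let $X$ act along the horizontal arrows and $Y$ along the vertical ones. The diagram has no path of length three and no two consecutive vertical arrows. So we obtain a $\Z^2$-graded $B$-module as soon as $XY=qYX$ holds on the square, which is a system of $9N^2$ equations.

The matrices have $(4\cdot12+2(12+6+2))N^2=88N^2$ entries. The variety of solutions contains $0$, so its dimension is at least $79N^2$. Graded isomorphism classes are orbits of a group of dimension $2(1+4+9+16+9)N^2=78N^2$, and the modules have dimension $26N$. If $B$ were a quotient of $A$, Lemma \ref{count} would give $79N^2\le78N^2+26N$, which is false for $N>26$.
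\end{proof}

\section{Construction of the algebras}

\subsection{A coproduct formula.}\label{form}
Let $E$ be a finite abelian group, $w\in E^2$ and $K=(K_1,K_2)\in\widehat E^{\,2}$. Put
\[
q_{ij}=K_j(w_i)^{-1},\qquad \xi=q_{12}q_{21},\qquad Z=XY-q_{12}YX,
\]
and let $l\ge1$ be the order of the root of unity $\xi$. Suppose that elements $X_i',X_i''$ of some algebra satisfy
\begin{equation}\label{comm}
X_i''X_j'=q_{ij}X_j'X_i''\qquad(i,j=1,2).
\end{equation}
The basic example is $X_i'=X_i\otimes K_i$, $X_i''=1\otimes X_i$ in $T(E,w)^{\otimes2}$. For $u\in k\langle X,Y\rangle$, write $u'$, $u''$ and $D(u)$ for the values of $u$ at $(X_i')$, $(X_i'')$ and $(X_i'+X_i'')$. Write $\partial u$ for the part of $D(u)$ of degree one in the doubly primed letters, so that $\partial(uv)=\partial(u)v'+u'\partial(v)$. Computations of the following kind are familiar from Nichols algebras of type $A$ and super type $A$; see \cite{AA}.

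\begin{lemma}\label{formula}
Assume that $q_{11}=q_{22}=-1$. Then $D(X_i^2)=(X_i^2)'+(X_i^2)''$. If moreover $(X_i^2)'=(X_i^2)''=0$ for $i=1,2$, then $D(Z^l)=(Z^l)'+(Z^l)''$, and
\begin{equation}\label{chain}
\begin{aligned}
\partial(Z^r)&=(1-\xi^r)(Z^{r-1}X)'Y'' &&(r\ge1),\\
\partial(Z^rX)&=(Z^r)'X'' &&(r\ge0),\\
\partial(Z^{l-1}XY)&=(Z^{l-1}X)'Y''+q_{12}(Z^{l-1}Y)'X''.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $X_i'$ and $X_i''$ anticommute. Put $U=X'Y''$. Expanding by \eqref{comm} gives
\[
D(Z)=Z'+(1-\xi)U+Z''.
\]
Modulo $X^2$ and $Y^2$ we have $XZ=-q_{12}ZX$ and $ZY=-q_{12}YZ$. By \eqref{comm}, $Y''Z'=-q_{21}Z'Y''$ and $Z''X'=-q_{21}X'Z''$. Hence
\[
UZ'=\xi Z'U,\qquad Z''U=\xi UZ'',\qquad Z''Z'=\xi Z'Z'',\qquad UX'=0 .
\]
By the quantum binomial formula, $(x+y)^l=x^l+y^l$ whenever $yx=\xi xy$. Applying it twice, we find $D(Z^l)=(Z^l)'+(1-\xi)^lU^l+(Z^l)''$. The middle term vanishes, since $\xi=1$ if $l=1$, and $U^2=0$.

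Next, $\partial(Z^r)=(1-\xi)(1+\xi+\dots+\xi^{r-1})(Z^{r-1})'U$, which is the first line of \eqref{chain}. The other two follow from the Leibniz rule and $UX'=0$.
\end{proof}

\subsection{The Hopf algebras.}\label{hopf}
The algebra $T(E,w)$ is a Hopf algebra in which the elements of $\widehat E$ are group-like and
\[
\Delta(X_i)=X_i\otimes K_i+1\otimes X_i,\qquad S(X_i)=-X_iK_i^{-1}.
\]
Suppose that $w_1,w_2$ generate $E$ and that $K_1(w_1)=K_2(w_2)=-1$. By Lemma \ref{formula}, $X^2$ and $Y^2$ are skew-primitive, and $Z^l$ is skew-primitive modulo them. So we obtain a Hopf algebra
\[
H(E,w,K)=T(E,w)/(X^2,Y^2,Z^l).
\]
The relations are $\Z^2$-homogeneous. Hence, as a vector space, $H(E,w,K)=R\otimes k^E$ with $R=k\langle X,Y\rangle/(X^2,Y^2,Z^l)$.

Modulo $X^2$ and $Y^2$ we have $Z^l=(XY)^l+(-q_{12})^l(YX)^l$. Thus $R$ has a basis consisting of the alternating words of length less than $2l$ and the word $(XY)^l=Z^{l-1}XY$. \emph{Every nonzero left ideal of $R$ contains $(XY)^l$.} Indeed, given a nonzero element, take a shortest word occurring in it, and multiply on the left by the word that extends it to an alternating word of length $2l$. This kills all the other terms.

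\subsection{The quasi-Hopf algebras.}
Let $G,E,L$ and $J=J_b$ be as in Subsection \ref{coc}, and let $H=H(E,w,K)$. Following \cite{G,HLY}, let $A(H,J)=R\otimes k^G$ be the subalgebra of $H$ generated by $X$, $Y$ and $k^G$.

\begin{proposition}\label{sub}
$A(H,J)$ is a quasi-Hopf subalgebra of $H^J$ if and only if
\begin{equation}\label{cond}
K_i(\nu)\,b(\bar w_i,\nu)=1\qquad(\nu\in L,\ i=1,2).
\end{equation}
In that case it is genuine whenever $\omega_b$ is not a coboundary. The algebras $H(E,w,K)$ and $A(H,J)$ are connected and tame.
\end{proposition}

\begin{proof}
The associator of $H^J$ is $\omega_b\in k^{G\times G\times G}$. By \eqref{lambda},
\[
J\Delta(X_i)J^{-1}=X_i\otimes J(w_i,\cdot)K_i+(1\otimes X_i)\lambda_i .
\]
By \eqref{J}, this lies in $A(H,J)^{\otimes2}$ exactly when \eqref{cond} holds. The twisted elements $\alpha,\beta$ are the functions $\alpha(s)=J(s,s)$ and $\beta(s)=J(s,-s)$. Use the antipode $(\beta S(\cdot)\beta^{-1},\beta\alpha,1)$. It sends $X_i$ to $-X_if_i$, where $f_i(s)=\beta(s+w_i)\beta(s)^{-1}K_i(s)^{-1}$. By \eqref{J} and \eqref{cond}, both $\beta\alpha$ and $f_i$ are invariant under translation by $L$, so they lie in $k^G$. A twist that trivializes the associator does so modulo the radical, which proves the claim about genuineness.

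The algebras are connected because the weights generate the group. They are special biserial, hence of finite or tame type \cite{WW}. They are not of finite type, since every vertex of the separated quiver has valency two, so that this quiver contains a cycle \cite[X.2]{ARS}.
\end{proof}

\section{The classification}

In this section $A$ is a connected tame graded elementary quasi-Hopf algebra, with $A[0]=k^G$. The first step is the usual covering quiver argument \cite{GS,HL}.

\begin{lemma}\label{quiver}
The group $G$ is abelian, and the quiver of $A$ is that of $T(G,\bar w)$ for some pair $\bar w=(\bar w_1,\bar w_2)$ generating $G$.
\end{lemma}

\begin{proof}
There are $\dim\operatorname{Ext}^1(S_s,S_t)$ arrows from $s$ to $t$. Tensoring on either side with a simple module is an autoequivalence, so this number is invariant under left and right translations. Hence the arrows are $s\to\bar w_is$ for a multiset $\{\bar w_1,\dots,\bar w_\theta\}$ stable under conjugation. It generates $G$, as $A$ is connected. If $\theta\le1$, then $A$ is a Nakayama algebra and has finite type. So $\theta=2$ by Proposition \ref{wild}(i). Conjugation by $\bar w_1$ fixes $\bar w_1$, hence also $\bar w_2$.
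\end{proof}

Choose any decomposition $G=\Z_{m_1}\times\Z_{m_2}$. By Lemma \ref{kunneth}, after a twist of degree zero we are in one of two cases.
\begin{itemize}
\item[(a)] $\Phi=1$. Put $E=G$, $J=1$ and $w_i=\bar w_i$.
\item[(b)] $\Phi=\omega_b$ is not a coboundary. Put $E=\Z_{m_1^2}\times\Z_{m_2^2}$, $J=J_b$ and $w_i=\sigma\bar w_i$.
\end{itemize}
In both cases $\dd J=\Phi$ and \eqref{lambda} holds. Also $w_1,w_2$ generate $E$, because in case (b) the kernel $L$ lies in $pE$ for every prime $p$. Write $T=T(G,\bar w)$ and $\widetilde T=T(E,w)\supseteq T$.

\begin{lemma}\label{normal}
There are $K_1,K_2\in\widehat E$ and a graded epimorphism $T\to A$, which is the identity on $k^G$ and bijective in degree one, such that the elements
\[
X_i'=J(X_i\otimes K_i)J^{-1},\qquad X_i''=J(1\otimes X_i)J^{-1}
\]
lie in $T\otimes T$, and $\Delta(X_i)=X_i'+X_i''$ in $A\otimes A$.
\end{lemma}

\begin{proof}
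By Lemma \ref{quiver} we may identify the bimodules $T[1]$ and $A[1]$, and this gives an epimorphism $T\to A$. Apply $\Delta$ to \eqref{path} with $f\in k^G$. We see that $\Delta(X_i)$ is a sum of terms $(X_j\otimes1)\phi$ and $(1\otimes X_j)\phi$, with $\phi\in k^{G\times G}$ and $\bar w_j=\bar w_i$. For these $j$ we also have $w_j=w_i$. So the same expressions, together with the comultiplication of $k^E$, define an algebra map $\Delta\colon\widetilde T\to\widetilde T\otimes\widetilde T$. It is counital and quasi-coassociative with associator $\dd J$, as this is true on the generators. Therefore $\Delta_0=J^{-1}\Delta(\cdot)J$ is counital and coassociative.

The two homogeneous components of $\Delta_0$ on $\widetilde T[1]$ are commuting left and right coactions of $k\widehat E$. Thus
\[
\widetilde T[1]=\bigoplus_{\gamma,\kappa\in\widehat E}P_{\gamma,\kappa},\qquad
P_{\gamma,\kappa}=\{v\in\widetilde T[1]:\Delta_0(v)=v\otimes\kappa+\gamma\otimes v\}.
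\]
Put $V_\gamma=\bigoplus_\kappa P_{\gamma,\kappa}$. Then $V_\gamma=V_1\gamma$, and $\dim V_1=2$ because $\dim\widetilde T[1]=2|E|$. By \eqref{lambda}, conjugation by $J$ preserves $k^G\otimes T[1]$, so the left coaction maps $T[1]$ into $k\widehat G\otimes T[1]$. Hence $T[1]\subseteq\bigoplus_{\gamma\in\widehat G}V_\gamma=V_1k^G$. Both sides have dimension $2|G|$, so they are equal.

Conjugation by $\widehat E$ preserves each $P_{1,\kappa}$. So $V_1$ has a basis of common eigenvectors $v_i\in P_{1,K_i}$, $i=1,2$. They form a basis of $\widetilde T[1]$ as a right $k^E$-module. After renumbering, $v_i$ therefore has the same eigenvalues as $X_i$, that is, it satisfies \eqref{path}. They also form a basis of $T[1]$ as a right $k^G$-module, so we may take $v_i$ as the new $X_i$. Now $\Delta(X_i)=X_i'+X_i''$ lies in $T\otimes T$, and so do its homogeneous components $X_i'$ and $X_i''$.
\end{proof}

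We use the notation of Subsection \ref{form} for these $K_i$, $X_i'$ and $X_i''$. The relations \eqref{comm} hold, being conjugate to those of the basic example. For $u\in k\langle X,Y\rangle$ we have $\Delta(u)=D(u)$ in $A\otimes A$, and $\partial u$ is its component in $A\otimes A[1]$. If $u,v\in k\langle X,Y\rangle$ are nonzero and $\Z^2$-homogeneous, then
\begin{equation}\label{unit}
u'v''=(u\otimes v)\,\phi\qquad\text{for some invertible }\phi\in k^{G\times G}.
\end{equation}
Indeed, \eqref{path} gives this in $\widetilde T\otimes\widetilde T$ with $\phi$ a nowhere vanishing function on $E\times E$, and $\phi\in k^{G\times G}$ because $u'v''\in T\otimes T$. The next three proofs depend on $J$ only through \eqref{unit}.

\begin{proposition}\label{minus}
We have $q_{11}=q_{22}=-1$.
\end{proposition}

\begin{proof}
Suppose that $\sum X_iX_jf_{ij}$, with $f_{ij}\in k^G$, vanishes in $A$. The component of its coproduct in $A[1]\otimes A[1]$ is
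\[
\sum_{i,j}X_i'X_j''\,\Delta(f_{ij}+q_{ji}f_{ji})=0 .
\]
By \eqref{unit}, the elements $X_i'X_j''$ form a basis of $A[1]\otimes A[1]$ over $k^{G\times G}$. So $(1+q_{11})f_{11}=0$ and $f_{21}=-q_{12}f_{12}$. If $q_{11}\ne-1$, every quadratic relation of $A$ therefore has the form $Y^2f_{22}+Zf_{12}$. Then $A$ maps onto $T/(Y^2,Z,\text{paths of length }3)$, contrary to Proposition \ref{wild}(ii). The same argument applies to $q_{22}$.
\end{proof}

Thus $H=H(E,w,K)$ is defined. The next proof is the standard argument for primitive elements in characteristic zero, which is also used in \cite[Section 6]{HLY}.

\begin{proposition}\label{rel}
The relations $X^2=Y^2=Z^l=0$ hold in $A$.
\end{proposition}

\begin{proof}
Let $u\in k\langle X,Y\rangle$ be $\Z^2$-homogeneous of positive length, and suppose that $\Delta(u)=u'+u''$ and $u''u'=u'u''$ in $A\otimes A$. We claim that $u=0$ in $A$. Let $t$ be minimal with $u^t=0$ in $A$. The terms of the binomial expansion of $\Delta(u^t)=0$ have distinct bidegrees, so $t(u^{t-1})'u''=0$. By \eqref{unit}, $u^{t-1}\otimes u=0$, and the claim follows.

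If $u$ has degree $(i,j)$, then $u''u'=(-1)^{i+j}\xi^{ij}u'u''$ by \eqref{comm}. This factor is $1$ in degrees $(2,0)$, $(0,2)$ and $(l,l)$. By Lemma \ref{formula}, the claim applies to $X^2$ and $Y^2$. Then $(X_i^2)'=(X_i^2)''=0$ in $A\otimes A$ by \eqref{unit}, so it also applies to $Z^l$.
\end{proof}

Hence $T\to A$ factors through $T/(X^2,Y^2,Z^l)=R\otimes k^G$.

\begin{proposition}\label{iso}
The epimorphism $R\otimes k^G\to A$ is an isomorphism.
\end{proposition}

\begin{proof}
A nonzero ideal of $R\otimes k^G$ contains $ue_s$ for some $s\in G$ and $0\ne u\in R$. By Subsection \ref{hopf} it then contains $Z^{l-1}XYe_s$. So it suffices to show that this element is nonzero in $A$.

Suppose that $ue_s=0$ in $A$, and that $\partial u=v_1'X''+v_2'Y''$ with $v_1,v_2$ homogeneous for the $\Z^2$-grading. Since $\Delta(e_s)(e_s\otimes e_0)=e_s\otimes e_0$, \eqref{unit} gives
\[
0=\partial(u)(e_s\otimes e_0)=c_1\,v_1e_s\otimes Xe_0+c_2\,v_2e_s\otimes Ye_0,\qquad c_1,c_2\in k^*.
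\]
The arrows $Xe_0$ and $Ye_0$ are linearly independent, so $v_1e_s=v_2e_s=0$. Now use \eqref{chain}, noting that $\xi^r\ne1$ for $0<r<l$. If one term of the sequence
\[
Z^{l-1}XYe_s,\quad Z^{l-1}Xe_s,\quad Z^{l-1}e_s,\quad Z^{l-2}Xe_s,\quad\dots,\quad Xe_s,\quad e_s
\]
vanishes in $A$, then so does the next. The last term is nonzero, hence so is the first.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Every connected tame graded elementary quasi-Hopf algebra $A$ is twist equivalent to one of the following:
\begin{itemize}
\item[(i)] a Hopf algebra $H(E,w,K)$;
\item[(ii)] a quasi-Hopf algebra $A(H,J_b)$, where $H=H(\Z_{m_1^2}\times\Z_{m_2^2},w,K)$, the bicharacter $b$ satisfies \eqref{cond}, and $\omega_b$ is not a coboundary.
\end{itemize}
All these algebras are connected and tame, and those in \emph{(ii)} are genuine.
\end{theorem}

\begin{proof}
After the twist made above, Proposition \ref{iso} identifies the algebra $A$ with $H$ in case (a), and with $A(H,J)$ in case (b). By Lemma \ref{normal}, the comultiplication of $A$ is the restriction of that of $H^J$. The counits and associators agree as well. In case (b), the element $X_i'=X_i\otimes J(w_i,\cdot)K_i$ lies in $T\otimes T$, which is condition \eqref{cond}. The rest follows from Proposition \ref{sub} and the uniqueness of antipodes recalled in Subsection \ref{conv}.
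\end{proof}

\begin{remark}\label{compare}
We compare Theorem \ref{main} with the statement in the 2014 arXiv text of \cite{HLY}.

(1) The Hopf algebras there are denoted $H(m,n,l_1,l_2,g,h)$. Here $g,h$ generate $\Z_m\times\Z_n$, with $m$ even and $m\mid n$, and $q,p$ are roots of unity whose orders are the orders $\ord(g),\ord(h)$ of $g,h$. They are our $H(E,w,K)$ for $\widehat E=\langle g,h\rangle$ and
\begin{gather*}
g(w_1)=q^{-1},\qquad h(w_2)=p^{-1},\qquad g(w_2)=h(w_1)=1,\\
K_1=g^{-\ord(g)/2}h^{-l_2},\qquad K_2=g^{-l_1}h^{-\ord(h)/2}.
\end{gather*}
Our $X,Y$ are the elements so named in \cite[Section 5.3]{HLY}, and the twists $J_{a,b,c}$ used there are among our $J_b$. The first line of equations can hold only if $E=\langle w_1\rangle\oplus\langle w_2\rangle$.

(2) This restriction has to be dropped. As $m$ and $n$ are even, the number of simple modules of every algebra in the printed list, in either family, is divisible by $4$. Take $E=\Z_2$, $w_1=w_2=1$, and let $K_1=K_2$ be the nontrivial character. Then $H(E,w,K)$ is a connected tame graded elementary Hopf algebra of dimension $8$ with two simple modules, and twisting does not change the underlying algebra. This example is covered by \cite[Theorem 4.9]{HL}, so it was lost only in the restatement of that classification.

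(3) If $G=\langle\bar w_1\rangle\oplus\langle\bar w_2\rangle$, run the proof with this decomposition of $G$. Then $w_1,w_2$ is the standard basis of $E$, and $H$ has the presentation in (1), with $l_1\mid\ord(g)$ and $l_2\mid\ord(h)$ for suitable $q,p$. In general, let $n$ be the exponent of $E$, and pull back along the map $\Z_n\times\Z_n\to E$ that sends the standard basis to $w_1,w_2$. This embeds $H$ as a Hopf subalgebra of some $H(n,n,l_1,l_2,g,h)$. So, in the original notation, every $A$ is twist equivalent to the subalgebra of some $H(n,n,l_1,l_2,g,h)^J$ generated by $X$, $Y$ and a subgroup of $\langle g,h\rangle$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AA} N. Andruskiewitsch and I. Angiono, \emph{On finite dimensional Nichols algebras of diagonal type}, Bull. Math. Sci. 7 (2017), 353--573.

\bibitem{A} I. Angiono, \emph{Basic quasi-Hopf algebras over cyclic groups}, Adv. Math. 225 (2010), 3545--3575.

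\bibitem{AG} I. Angiono and C. Galindo, \emph{Pointed finite tensor categories over abelian groups}, arXiv:1707.05230.

\bibitem{ARS} M. Auslander, I. Reiten and S. Smal\o, \emph{Representation Theory of Artin Algebras}, Cambridge University Press, 1995.

\bibitem{D} V. G. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. 1 (1990), 1419--1457.

\bibitem{Dr} Yu. A. Drozd, \emph{Tame and wild matrix problems}, Lecture Notes in Math. 832, Springer, 1980, 242--258.

\bibitem{EG} P. Etingof and S. Gelaki, \emph{On radically graded finite-dimensional quasi-Hopf algebras}, Mosc. Math. J. 5 (2005), 371--378.

\bibitem{EO} P. Etingof and V. Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004), 627--654.

\bibitem{G} S. Gelaki, \emph{Basic quasi-Hopf algebras of dimension $n^3$}, J. Pure Appl. Algebra 198 (2005), 165--174.

\bibitem{GG} R. Gordon and E. L. Green, \emph{Graded Artin algebras}, J. Algebra 76 (1982), 111--137.

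\bibitem{GS} E. L. Green and \O. Solberg, \emph{Basic Hopf algebras and quantum groups}, Math. Z. 229 (1998), 45--76.

\bibitem{HL} H.-L. Huang and G. Liu, \emph{On the structure of tame graded basic Hopf algebras II}, J. Algebra 321 (2009), 2650--2669; arXiv:0903.4301.

\bibitem{HLYY} H.-L. Huang, G. Liu, Y. Yang and Y. Ye, \emph{Finite quasi-quantum groups of rank two}, Trans. Amer. Math. Soc. Ser. B 8 (2021), 635--678.

\bibitem{HLY2} H.-L. Huang, G. Liu and Y. Ye, \emph{The braided monoidal structures on a class of linear Gr-categories}, arXiv:1206.5402.

\bibitem{HLY} H.-L. Huang, G. Liu and Y. Ye, \emph{Graded elementary quasi-Hopf algebras of tame representation type}, Israel J. Math. 209 (2015), 157--186; arXiv:1401.6727.

\bibitem{L} G. Liu, \emph{On the structure of tame graded basic Hopf algebras}, J. Algebra 299 (2006), 841--853.

\bibitem{P} J. A. de la Pe\~na, \emph{On the dimension of the module-varieties of tame and wild algebras}, Comm. Algebra 19 (1991), 1795--1807.

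\bibitem{R} C. M. Ringel, \emph{The representation type of local algebras}, Lecture Notes in Math. 488, Springer, 1975, 282--305.

\bibitem{WW} B. Wald and J. Waschb\"usch, \emph{Tame biserial algebras}, J. Algebra 95 (1985), 480--500.

\bibitem{Y} J. Yu, \emph{A quiver approach to quasi-quantum groups with the Chevalley property}, arXiv:2606.10946.

\bibitem{YL} J. Yu and G. Liu, \emph{Coradically graded Hopf algebras of tame corepresentation type}, arXiv:2407.21389.

\end{thebibliography}
\end{document}
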